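\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Viterbo's inequality and the number of facets of a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Viterbo's volume--capacity inequality for every centrally symmetric polytope in $\mathbb R^{2n}$ with at most $ne^{\sqrt n/9}$ facets. For each number of facets we also find, up to a universal factor, the largest ratio of the capacity of such a polytope to that of the ball of the same volume. Parallelotopes are treated in every dimension, with the cases of equality. Without central symmetry, we exhibit a new infinite series of Minkowski billiards for which equality holds.
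\end{abstract}

\maketitle

\section{Introduction}

For a convex body $X\subset\mathbb R^{2n}$, let $c(X)$ be its Ekeland--Hofer--Zehnder capacity and put
\[
\sigma(X)=\frac{c(X)}{(n!\,\vol X)^{1/n}}.
\]
Viterbo~\cite{vit} conjectured that $\sigma(X)\le 1$, the value for a ball. For a Lagrangian product $K\times T$, the capacity is the length $\xi_T(K)$ of a shortest closed billiard trajectory in $K$, measured by the support function of $T$~\cite{aao}. Through this link the conjecture implies the symmetric Mahler inequality~\cite{ako}; an elementary derivation is given in~\cite{abks}.

Artstein-Avidan, Milman and Ostrover~\cite{amo} proved that $\sigma(X)\le A$ with a universal constant $A$. Haim-Kislev and Ostrover~\cite{hko} showed that $A>1$ by taking a product of two pentagons. Their example is not centrally symmetric, and they ask whether the inequality survives for symmetric bodies; see also~\cite{ct}. It does for Lagrangian products of symmetric bodies, by the recent preprints~\cite{oai,tz}.

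We do not settle this question. We answer it for symmetric polytopes whose number of facets is at most a certain superpolynomial function of the dimension, with no assumption on their position relative to the symplectic form. The main estimate is
\begin{equation}\label{eq:main}
\sigma(X)\le \frac{9\ln (f/n)}{\sqrt n}
\end{equation}
for a centrally symmetric polytope $X\subset\mathbb R^{2n}$ with $f$ facets. Up to a universal factor it is sharp, for all $n$ and $f$, until the right hand side reaches $1$. It follows that a symmetric polytope which is a symplectic ball has at least $ne^{\sqrt n/9}$ facets. By contrast, the Lagrangian product of a simplex and a cube attains $\sigma=1$ with only $3n+1$ facets~\cite{bal}.

The closest earlier results concern cubes. Gluskin and Ostrover~\cite{go,go2} estimated the capacities of rotated cubes. Oganesyan~\cite{og} proved Viterbo's inequality for $\ell_p$-balls with $p>2$, and in the limit for cubes, when positions and momenta are rotated separately. Our argument combines a capacity bound from~\cite{go} with classical tools of the local theory of normed spaces. The examples showing sharpness use polytopes of the kind constructed by Figiel, Lindenstrauss and Milman~\cite{flm}.

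Section~\ref{sec:attempt} explains why a similar theorem about vertices would prove the whole symmetric conjecture. Section~\ref{sec:series} gives a new series of non-symmetric Lagrangian products with $\sigma=1$ and $2n(n+1)$ facets.

\section{Closed polygons, capacities and volume}

We identify $\mathbb R^{2n}$ with its dual by the standard scalar product and write $\omega$ for the standard symplectic form. The support function and the polar of $X$ are $h_X$ and $X^\circ$. Symmetric bodies are centered at the origin. The cylindrical capacity $\bar c$ is the largest normalized symplectic capacity. We define $\bar\sigma\ge\sigma$ by putting $\bar c$ in place of $c$.

Two descriptions of $c$ by closed polygons will be used. The first is Clarke's dual action principle~\cite[Proposition~2.1]{ao}. For a symmetric $X$ and a closed polygon with successive edges $y_1,\ldots,y_m$, it gives
\begin{equation}\label{eq:clarke}
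2c(X)\,\Bigl|\sum_{i<j}\omega(y_i,y_j)\Bigr|\le\Bigl(\sum_i h_X(y_i)\Bigr)^2.
\end{equation}
The second is~\cite[Theorem~2.1]{abks}, which extends a theorem of D.~Bezdek and K.~Bezdek. It says that $c(K\times T)=\xi_T(K)$ is the least $h_T$-length of a closed polygonal line that cannot be translated into the interior of $K$. In particular, $\xi_T(K)$ is monotone in $K$. For symmetric $T$ one has $\xi_T(T^\circ)=4$, see~\cite{ako,abks}.

For a symmetric $X$ put
\[
w(X)=\max\{\omega(u,v):u,v\in X^\circ\}.
\]
The next bound is due to Gluskin and Ostrover~\cite{go}.

\begin{lemma}\label{lem:two}
If $X$ is a convex body and $X_0=(X-X)/2$, then $\bar c(X)\le 4/w(X_0)$.
\end{lemma}

\begin{proof}
Choose $u,v\in X_0^\circ$ with $\omega(u,v)=w=w(X_0)$. Up to sign, the functions $\langle u,\cdot\rangle$ and $\langle v,\cdot\rangle/w$ form a conjugate pair in some linear symplectic coordinates. They map $X$ into a rectangle of area at most $4/w$, and a rectangle embeds symplectically into any disk of larger area.
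\end{proof}

Let $E$ be the ellipsoid of maximal volume contained in a symmetric body $X$. Denote by $|\cdot|_E$ both the Euclidean norm with unit ball $E$ and its dual. Let $\vol_E$ and $\gamma_E$ be the Lebesgue measure and the standard Gaussian measure of this Euclidean structure.

\begin{lemma}\label{lem:john}
Every symmetric convex body $X\subset\mathbb R^{2n}$ satisfies
\[
\bar\sigma(X)\le\frac{4\sqrt2\,e}{\sqrt n\,(\vol_E X)^{1/n}}.
\]
\end{lemma}

\begin{proof}
Take an $E$-orthonormal basis $e_1,\ldots,e_{2n}$ of the dual space and put $W_{ab}=\omega(e_a,e_b)$. Since $\det W=\det(e_1,\ldots,e_{2n})^2$, we have
\[
\vol X=(\det W)^{-1/2}\vol_E X.
\]
John's theorem provides $u_i\in X^\circ$ with $|u_i|_E=1$ and weights $\lambda_i>0$ such that $\sum_i\lambda_i\,u_i\otimes u_i$ is the identity for the Euclidean structure of $E$. Then $\sum_i\lambda_i=2n$. With $w=w(X)$ we get
\[
\sum_{a,b}W_{ab}^2=\sum_{i,j}\lambda_i\lambda_j\,\omega(u_i,u_j)^2\le 4n^2w^2.
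\]
The inequality of arithmetic and geometric means, applied to the $2n$ squared singular values of $W$, gives $(\det W)^{1/n}\le 2nw^2$. Hence
\[
(n!\,\vol X)^{1/n}\ge\frac ne\cdot\frac{(\vol_E X)^{1/n}}{\sqrt{2n}\,w}.
\]
It remains to apply Lemma~\ref{lem:two}.
\end{proof}

\section{Derivation of the estimates}

A symmetric polytope in $\mathbb R^{2n}$ has at least $4n$ facets. For $f\ge 4n$, let $S(n,f)$ be the supremum of $\sigma(X)$ over symmetric polytopes $X\subset\mathbb R^{2n}$ with at most $f$ facets.

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $f\ge 4n$,
\[
\min\Bigl\{1,\frac{\ln(f/n)}{20\sqrt n}\Bigr\}\le S(n,f)\le\min\Bigl\{A,\frac{9\ln(f/n)}{\sqrt n}\Bigr\}.
\]
Moreover, \eqref{eq:main} holds, as a strict inequality, with $\bar\sigma$ in place of $\sigma$.
\end{theorem}

\begin{corollary}
A symmetric polytope in $\mathbb R^{2n}$ with at most $ne^{\sqrt n/9}$ facets satisfies Viterbo's inequality strictly, for every normalized capacity. In particular, its interior is not symplectomorphic to a ball.
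\end{corollary}

\subsection{The upper bound}

The bound by $A$ is~\cite{amo}. For the other bound we use the Gaussian method of estimating the volume of an intersection of slabs, due to Gluskin~\cite{gl}.

Let $X$ have $f=2N$ facets, so that
\[
X=\{x:|\langle u_i,x\rangle|\le1,\ i=1,\ldots,N\}.
\]
The inclusion $E\subset X$ means that $|u_i|_E\le1$ for all $i$. A standard Gaussian variable exceeds $t$ in absolute value with probability at most $e^{-t^2/2}$. By \v Sid\'ak's lemma~\cite{sid}, the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Thus
\[
\gamma_E(tX)\ge\bigl(1-e^{-t^2/2}\bigr)^N.
\]
Choose $t^2=2\ln(f/n)$, so that $e^{-t^2/2}=n/f\le1/4$. The function $(1-s)^{1/s}$ decreases on $(0,1)$. Therefore the right hand side is at least $(3/4)^{4Nn/f}=(9/16)^n$.

The Gaussian density is at most $(2\pi)^{-n}$, so
\begin{equation}\label{eq:density}
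\gamma_E(tX)\le(2\pi)^{-n}t^{2n}\vol_E X.
\end{equation}
Together these estimates give
\[
(\vol_E X)^{1/n}\ge\frac{9\pi}{16\ln(f/n)}.
\]
Lemma~\ref{lem:john} now yields the assertion, since $64\sqrt2\,e/(9\pi)<9$. \qed

\subsection{The lower bound}

Define Hanner polytopes $H_k\subset\mathbb R^k$ by
\[
H_1=[-1,1],\qquad H_k=\bigl(H_{\lfloor k/2\rfloor}\times H_{\lceil k/2\rceil}\bigr)^\circ.
\]
Like all Hanner polytopes, they satisfy $\vol H_k\cdot\vol H_k^\circ=4^k/k!$. As in~\cite{flm}, they have few facets and few vertices at the same time.

To see this, let $F_j$ and $V_j$ be the binary logarithms of the largest numbers of facets and of vertices among the $H_k$ with $k\le2^j$. Facets add and vertices multiply in a Cartesian product, while polarity exchanges them. Hence
\[
F_0=V_0=1,\qquad F_{j+1}\le2V_j,\qquad V_{j+1}\le F_j+1.
\]
So $V_{j+2}+1\le2(V_j+1)$. This gives $V_j+1\le2.2\cdot2^{j/2}$ and then $F_j\le3.2\cdot2^{j/2}$. Taking $k\le2^j<2k$, we find that $H_k$ has at most $2^{5\sqrt k}$ facets and at most $2^{5\sqrt k}$ vertices.

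Next we mix $m$ copies of $H_k$. The $m\times m$ matrix
\[
U_{ij}=\frac1{\sqrt m}\Bigl(\cos\frac{2\pi ij}m+\sin\frac{2\pi ij}m\Bigr)
\]
is orthogonal, and $|U_{ij}|\le\sqrt{2/m}$. Let it act on $(\mathbb R^k)^m$ by mixing the $m$ blocks, and put
\[
P_{k,m}=H_k^m,\qquad Q_{k,m}=\sqrt{2/m}\;U\bigl((H_k^\circ)^m\bigr).
\]
The polar $Q_{k,m}^\circ$ is the convex hull of the vectors
\[
\sqrt{m/2}\,(U_{1j}h,\ldots,U_{mj}h),\qquad h\in H_k,\quad 1\le j\le m.
\]
Each block of such a vector lies in $H_k$. Writing $d=km$ and using $d!\le m^d(k!)^m$, we obtain
\begin{equation}\label{eq:block}
Q_{k,m}^\circ\subset P_{k,m},\qquad d!\,\vol(P_{k,m}\times Q_{k,m})\le4^d(2m)^{d/2}.
\end{equation}

Given $1\le m\le n$, write $n=km+r$ with $0\le r<m$. Set
\[
P=P_{k,m}\times P_{1,r},\qquad Q=Q_{k,m}\times Q_{1,r},
\]
omitting the second factors if $r=0$. Again $Q^\circ\subset P$, so the Lagrangian product $X=P\times Q$ has $c(X)\ge4$. By~\eqref{eq:block},
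\[
n!\,\vol X\le\binom nr4^n(2m)^{n/2},\qquad\text{and so}\qquad\sigma(X)\ge\frac1{2\sqrt{2m}}.
\]
The number of facets of $X$ is at most $2m\cdot2^{5\sqrt k}+4r\le ne^{5\sqrt k}$.

It remains to choose $m$. Put $L=\ln(f/n)$.
\begin{itemize}
\item If $5\le L\le5\sqrt n$, let $\kappa=(L/5)^2$ and $m=\lceil n/\kappa\rceil$. Then $k\le\kappa$, so $X$ has at most $f$ facets. Also $m\le2n/\kappa$, so $\sigma(X)\ge L/(20\sqrt n)$.
\item If $L<5$, use the parallelotope $P_{1,n}\times Q_{1,n}$. It has $4n$ facets, and $\sigma\ge1/\sqrt{2n}$ by~\eqref{eq:block}.
\item If $L>5\sqrt n$, use $H_n\times H_n^\circ$. It has at most $2^{5\sqrt n+1}\le f$ facets, and $\sigma=1$.
\end{itemize}
This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
The last example shows that the order $\sqrt n$ of the exponent in the corollary is optimal.
\end{remark}

\subsection{Bodies without large Euclidean sections}

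Lemma~\ref{lem:john} also applies to bodies that are neither polytopes nor symmetric. Let $k(X)$ be the largest dimension of a central section of $X-X$ within Banach--Mazur distance $2$ of an ellipsoid.

\begin{theorem}
There is a universal constant $C$ such that $\bar\sigma(X)\le C\,k(X)/\sqrt n$ for every convex body $X\subset\mathbb R^{2n}$.
\end{theorem}

\begin{proof}
Let $X_0=(X-X)/2$, and let $E$ be its ellipsoid of maximal volume. Let $M$ be the $\gamma_E$-mean of the norm with unit ball $X_0$. This norm is at most $|\cdot|_E$, so Milman's form of Dvoretzky's theorem (see~\cite{flm}) gives $M^2\le C_1k(X)$ with a universal $C_1$.

Markov's inequality gives $\gamma_E(2MX_0)\ge1/2$. By~\eqref{eq:density} we get $(\vol_E X_0)^{1/n}\ge\pi/(4M^2)$, and Lemma~\ref{lem:john} proves the claim for $X_0$.

Finally, a translate of $X$ lies in $2X_0$, and $\vol X\ge4^{-n}\vol X_0$ by the Rogers--Shephard inequality. Hence $\bar\sigma(X)\le16\,\bar\sigma(X_0)$.
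\end{proof}

So if $X$ violates Viterbo's inequality or attains equality in it, then $X-X$ has a nearly Euclidean section of dimension at least $\sqrt n/C$.

\subsection{Parallelotopes in every dimension}

The estimate~\eqref{eq:main} proves Viterbo's inequality only for large $n$. For the smallest number of facets we can remove this restriction by putting hexagons into~\eqref{eq:clarke}.

\begin{theorem}
Every parallelotope $X\subset\mathbb R^{2n}$ has $\sigma(X)\le1$. For $n\ge2$, equality holds exactly when $n=2$ and $X$ is the Lagrangian product of a square and its polar, up to a dilation and an affine symplectomorphism.
\end{theorem}

\begin{proof}
For $n=1$ the capacity is the area, so let $n\ge2$. Translate and dilate $X$ so that $c(X)=4$ and
\[
X=\{x:|\langle u_i,x\rangle|\le1,\ i=1,\ldots,2n\}.
\]
Put $W_{ij}=\omega(u_i,u_j)$. Then $\vol X=4^n/|\Pf W|$, and we have to show that $|\Pf W|\le n!$.

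Consider three indices, say $1,2,3$. Changing the signs of $u_2,u_3$ makes $W_{12},W_{13}\ge0$. Exchanging $u_2$ and $u_3$, if necessary, also makes $W_{23}\ge0$. Let $\beta_i\ge0$ have sum $1$. Apply~\eqref{eq:clarke} to the hexagon whose edges are $\beta_1u_1,\beta_2u_2,\beta_3u_3$ followed by their negatives. The result is
\[
\beta_1\beta_2|W_{12}|+\beta_1\beta_3|W_{13}|+\beta_2\beta_3|W_{23}|\le\tfrac14.
\]
Let $x\ge y\ge z$ be the three absolute values. The weights $(\frac12,\frac12,0)$, $(\frac13,\frac13,\frac13)$ and $(\frac12,\frac14,\frac14)$, suitably ordered, give
\[
x\le1,\qquad x+y+z\le\tfrac94,\qquad x+y\le2-\tfrac z2.
\]
In particular $z\le3/4$, and
\begin{equation}\label{eq:triple}
x^2+y^2+z^2\le1+\Bigl(1-\frac z2\Bigr)^2+z^2\le2-\frac z{16}.
\end{equation}
So the left hand side is at most $2$, with equality only for $(x,y,z)=(1,1,0)$.

Let $\Sigma=\sum_{i<j}W_{ij}^2$. If $\pm i\mu_1,\ldots,\pm i\mu_n$ are the eigenvalues of $W$, then $\Sigma=\sum_k\mu_k^2$ and $|\Pf W|=\prod_k|\mu_k|$. Each pair of indices lies in $2n-2$ triples. Summing~\eqref{eq:triple} over all triples therefore gives
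\[
|\Pf W|^{2/n}\le\frac\Sigma n\le\frac{4n-2}3.
\]
For $n\ge4$ the right hand side is less than $(n!)^{2/n}$. This is checked directly for $n\le9$ and follows from $n!\ge(n/e)^n$ for $n\ge10$.

For $n=3$, color each pair of indices according to whether $|W_{ij}|>0.7$. Every $2$-coloring of the edges of the complete graph on six vertices has at least two monochromatic triangles~\cite{good}. For such a triangle, the bound $x+y+z\le9/4$ implies
\[
x^2+y^2+z^2\le0.85^2+2\cdot0.7^2<1.71.
\]
Summing over the $20$ triples gives $4\Sigma<18\cdot2+2\cdot1.71=39.42$. Hence $|\Pf W|^2<3.285^3<36$, as required.

For $n=2$ we have obtained $|\Pf W|\le2$. Equality forces every triple to have the absolute values $(1,1,0)$. After renumbering, $W_{12}=W_{34}=0$, and the other four entries form a $2\times2$ matrix of signs with determinant $\pm2$. Up to the signs and the order of the $u_i$, this is the matrix $W$ of the product of a square and its polar. The matrix determines $X$ up to a linear symplectomorphism, and this product does have $\sigma=1$.
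\end{proof}

\section{Attempt toward the symmetric Viterbo conjecture}\label{sec:attempt}

One might hope for a counterpart of Theorem~\ref{thm:main} for polytopes with few vertices. The following observation shows that already a linear number of vertices carries the whole difficulty.

\begin{theorem}
If some symmetric convex body has $\sigma>1$, then there are constants $C,\delta>0$ with the following property. For infinitely many $n$, some symmetric polytope $X\subset\mathbb R^{2n}$ with at most $Cn$ vertices has $\sigma(X)\ge1+\delta$.
\end{theorem}

\begin{proof}
We use the formulas of~\cite{hko2} for $m$ copies of a body $Y$ lying in symplectically orthogonal subspaces. Their $\ell_2$-sum has capacity $c(Y)$ and the same value of $\sigma$ as $Y$. Their $\ell_1$-sum, that is their convex hull, has capacity $c(Y)/m$.

Take $\ell_2$-sums of the given body and approximate them by symmetric polytopes. For some $\delta>0$ and arbitrarily large $k$, this produces a symmetric polytope $Y\subset\mathbb R^{2k}$ with $\sigma(Y)\ge1+2\delta$. Let $X$ be the $\ell_1$-sum of $m$ copies of $Y$, and let $n=km$. Then
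\[
\vol X=\frac{((2k)!\,\vol Y)^m}{(2n)!}.
\]
It follows that
\[
\sigma(X)=\frac{b_n}{b_k}\,\sigma(Y),\qquad\text{where}\quad b_j=\frac1j\Bigl(\frac{(2j)!}{j!}\Bigr)^{1/j}.
\]
By Stirling's formula, $b_j\to4/e$. So for a fixed large $k$ we have $\sigma(X)\ge1+\delta$ for all $m$. The polytope $X$ has $m$ times as many vertices as $Y$.
\end{proof}

\section{A new series of equality cases without symmetry}\label{sec:series}

Without symmetry, polynomially many facets are enough for $\sigma=1$. Besides the products of Hanner polytopes with their polars, the known series of equality cases include a simplex times a cube and a simplex times a permutohedron~\cite{bal}. We add a series in which the norm is symmetric and, for $n\ge2$, the table is neither symmetric nor a simplex. For $n=2$ it falls under the classification of equality cases for the regular hexagon in~\cite{bmp}; for $n\ge3$ it appears to be new.

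Let $V=\{y\in\mathbb R^{n+1}:\sum_iy_i=0\}$, with coordinates $y_1,\ldots,y_n$. Put
\[
K=\Bigl\{y\in V:\max_iy_i-(n+2)\min_iy_i\le2\Bigr\}.
\]
In the dual coordinates, let
\[
T=[0,1]^n+[0,-(1,\ldots,1)].
\]
Then $h_T(y)=\frac12\sum_{i=1}^{n+1}|y_i|$. Each of $K$ and $T$ has $n(n+1)$ facets.

\begin{theorem}
We have $\xi_T(K)=2$ and $\vol K\cdot\vol T=2^n/n!$. Thus $\sigma(K\times T)=1$.
\end{theorem}

\begin{proof}
Put $z_i=y_i-\min_jy_j$. The inequality defining $K$ becomes
\begin{equation}\label{eq:K}
\sum_iz_i+\max_iz_i\le2.
\end{equation}

Let $\gamma(t)$ be a closed polygonal line in $V$ of length at most $2$. Let $r_i$ be the difference between the largest and the smallest value of $\gamma_i$. The total variation of $\gamma_i$ is at least $2r_i$, so $\sum_ir_i\le2$. The functions
\[
u_i(t)=\gamma_i(t)-\min_\tau\gamma_i(\tau)
\]
take values in $[0,r_i]$, and their sum $s$ does not depend on $t$. Evaluating this sum at a moment when $u_i=0$ gives $s\le\sum_{j\ne i}r_j$. Hence
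\[
s+\max_ir_i\le2.
\]
The curve $y_i(t)=u_i(t)-s/(n+1)$ is a translate of $\gamma$ in $V$. Along it $z_i\le u_i$, so it satisfies~\eqref{eq:K}. Thus every closed polygonal line of length at most $2$ fits into $K$, and $\xi_T(K)\ge2$.

On the other hand, \eqref{eq:K} implies $|y_1-y_2|\le1$ on $K$. So the segment $[0,e_1-e_2]$ does not fit into the interior of $K$. Traversed back and forth, it has length $2$. Therefore $\xi_T(K)=2$.

To compute the volume, split $K$ into $(n+1)!$ congruent parts according to the order of the coordinates. In the part $y_1\ge\dots\ge y_{n+1}$, the point $(z_1,\ldots,z_n)$ ranges over the simplex with vertices
\[
0\quad\text{and}\quad\frac2{j+1}(e_1+\dots+e_j),\quad j=1,\ldots,n.
\]
This simplex has volume $2^n/(n!\,(n+1)!)$. The map $y_i=z_i-\frac1{n+1}\sum_jz_j$ has determinant $1/(n+1)$. Hence $\vol K=2^n/(n+1)!$. Since $\vol T=n+1$, the proof is complete.
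\end{proof}

\end{document}
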